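\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dc}{\dim_{\mathrm{comb}}}
\newcommand{\eps}{\varepsilon}

\title{Tight Span of Subsets of Spaces \\ With Finite Combinatorial Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every nonempty complete length space of combinatorial dimension at most two is hyperconvex. Consequently, the description of tight spans as minimal closed, geodesically convex sets, found by K{\i}l{\i}\c{c} and Ko\c{c}ak in the $l_\infty$ plane, is valid in a hyperconvex space exactly when its combinatorial dimension is at most two. In dimension three it suffices to require medians in addition, and in every finite dimension a condition on four balls suffices. These results are stable under additive errors. In particular, every geodesic $(2,\delta)$-hyperbolic space in the sense of J{\o}rgensen and Lang is within Hausdorff distance $20\delta$ of its tight span.
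\end{abstract}

\section{Introduction}

Hyperconvex spaces go back to Aronszajn and Panitchpakdi~\cite{aro}. Isbell~\cite{isb} and, independently, Dress~\cite{dre} attached to each metric space a smallest hyperconvex extension, now known as its injective hull or tight span. The definition of hyperconvexity involves arbitrary families of balls, so one would like to recognize it by simpler tests. K{\i}l{\i}\c{c} and Ko\c{c}ak~\cite{kil} showed that for closed subsets of the $l_\infty$ plane it is enough to test for geodesics; see \cite{epp,kil2} for related planar constructions. In $\R^n_\infty$, that is, $\R^n$ with the maximum metric, Descombes~\cite{des} described the hyperconvex subsets by systems of $1$-Lipschitz inequalities between the coordinates (see also \cite{dp}). Miesch and Pav\'on~\cite{mp}, extending work of Lindenstrauss~\cite{lin} on Banach spaces, proved that in a complete metric space the intersection property for four balls implies it for all finite families. On the large scale, Lang~\cite{lan99,lan} proved that a geodesic Gromov hyperbolic space is within finite Hausdorff distance of its tight span.

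In this note we determine how many balls have to be tested in a complete space of combinatorial dimension at most $n$, where $n\geq2$. The answer is $\min\{n,4\}$ (Thm~\ref{exact} and Thm~\ref{converse}), and it gives a characterization of tight spans in every finite dimension (Thm~\ref{span}). We obtain this from an estimate (Thm~\ref{stable}) whose two-dimensional case contains both the planar theorem and, apart from the constant, Lang's theorem. No embedding into $\R^n_\infty$ and no local compactness is assumed.

All metric spaces below are nonempty. Call a family of closed balls $\bar B(x_i,r_i)$, $r_i\geq0$, in a metric space $(X,d)$ \emph{compatible} if $d(x_i,x_j)\leq r_i+r_j$ for all $i,j$. The space is \emph{hyperconvex} if each compatible family has a common point, and \emph{$k$-hyperconvex} if this holds for families of at most $k$ balls. Hyperconvex spaces are complete and geodesic. A complete space is $2$-hyperconvex if and only if it is geodesic. A geodesic space is $3$-hyperconvex if and only if any three points $x_1,x_2,x_3$ have a \emph{median}, i.e.\ a point $m$ with $d(x_i,m)+d(m,x_j)=d(x_i,x_j)$ for $i\neq j$ (see \cite[Section~2]{mp}). A subspace is \emph{geodesically convex} if it is geodesic in the induced metric.

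The \emph{tight span} $T(X)$ consists of the functions $f:X\rightarrow[0,\infty)$ such that
\begin{equation}\label{extremal}
\inf_{y\in X}\bigl(f(x)+f(y)-d(x,y)\bigr)=0\qquad\text{for every }x\in X,
\end{equation}
and it carries the supremum metric. We need the following standard facts (\cite{isb}, \cite[Section~3]{lan}). Each $f\in T(X)$ is $1$-Lipschitz. The map $x\mapsto d(x,\cdot)$ identifies $X$ with a subspace of $T(X)$, and the distance from $f$ to $x$ is $f(x)$. The space $T(X)$ is hyperconvex, and no proper subspace containing $X$ is. Every isometric embedding of $X$ into a hyperconvex space extends to an isometric embedding of $T(X)$.

For a finite space $F$, the tight span $T(F)$ is a polyhedral complex whose $m$-cells are isometric to $m$-dimensional polytopes in $\R^m_\infty$ (see \cite{lan}). The \emph{combinatorial dimension} $\dc X$ is the supremum of $\dim T(F)$ over the finite subspaces $F\subseteq X$. It does not increase on passing to a subspace, and $\dc\R^n_\infty=n$.

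Put $I=\{\pm1,\dots,\pm(n+1)\}$. J{\o}rgensen and Lang~\cite{jl} call $X$ \emph{$(n,\delta)$-hyperbolic} if for every family $(x_i)_{i\in I}$ in $X$ some permutation $\alpha\neq-\mathrm{id}$ of $I$ satisfies
\begin{equation}\label{dress}
\sum_{i\in I}d(x_i,x_{-i})\leq\sum_{i\in I}d(x_i,x_{\alpha(i)})+2\delta .
\end{equation}
For $n=1$ this is Gromov's $\delta$-hyperbolicity, and the condition becomes weaker as $n$ grows. By a theorem of Dress (\cite[Theorem~9]{dre}; see \cite{jl} for this formulation), $X$ is $(n,0)$-hyperbolic if and only if $\dc X\leq n$.

\section{Tight Span of Subsets of Finite Dimensional Spaces}

Our starting point is the following result of K{\i}l{\i}\c{c} and Ko\c{c}ak~\cite{kil}.

\begin{theorem}\label{kk}
Every closed, geodesically convex subspace of $\R^2_\infty$ is hyperconvex. If $Y$ is minimal among such subspaces containing a given $X\subseteq\R^2_\infty$, then $Y$ is isometric to $T(X)$.
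\end{theorem}

\begin{remark}
Both statements fail in $\R^3_\infty$, as is shown in \cite{kil}. The proof of Theorem~\ref{kk} moves a point of the ambient plane along horizontal and diagonal lines and uses the uniqueness of diagonal geodesics. Our argument takes place inside the given space and does not use Theorem~\ref{kk}.
\end{remark}

Here is the general characterization of tight spans.

\begin{theorem}\label{span}
Let $Z$ be a hyperconvex space of finite combinatorial dimension, and let $(P)$ be the following property of a subspace $Y\subseteq Z$:
\begin{itemize}
\item[i)] if $\dc Z\leq2$: $Y$ is closed and geodesically convex;
\item[ii)] if $\dc Z=3$: $Y$ is closed, geodesically convex, and contains a median of any three of its points;
\item[iii)] if $\dc Z\geq4$: $Y$ is closed and $4$-hyperconvex.
\end{itemize}
For every nonempty $X\subseteq Z$, the family of subspaces which contain $X$ and have property $(P)$ has minimal members. Each of them is isometric to $T(X)$ by an isometry fixing $X$ pointwise.
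\end{theorem}

The reason behind it is a statement in which no ambient space appears.

\begin{theorem}\label{exact}
A complete metric space $X$ is hyperconvex in each of the following cases:
\begin{itemize}
\item[i)] $\dc X\leq2$ and $X$ is a length space;
\item[ii)] $\dc X\leq3$ and $X$ is $3$-hyperconvex;
\item[iii)] $\dc X<\infty$ and $X$ is $4$-hyperconvex.
\end{itemize}
\end{theorem}

If the closed balls of $X$ are compact, then iii) already follows from the theorem of Miesch and Pav\'on. What iii) adds is that finite combinatorial dimension can replace compactness.

We shall prove Theorem~\ref{exact} with errors allowed in all hypotheses. Let
\[
\rho(X)=\sup_{f\in T(X)}\ \inf_{x\in X}f(x)
\]
be the Hausdorff distance between $X$ and $T(X)$. Spaces with $\rho(X)<\infty$ are called \emph{coarsely injective}. For $\eps\geq0$, we say that $X$ is \emph{$(k,\eps)$-hyperconvex} if each compatible family of at most $k$ balls has a common point after all radii are increased by $\eps$. An \emph{$\eps$-geodesic} from $x$ to $y$ is a map $\gamma:[0,L]\rightarrow X$, not necessarily continuous, with $L=d(x,y)$, $\gamma(0)=x$, $\gamma(L)=y$ and
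\[
d(\gamma(t),\gamma(t'))\leq|t-t'|+\eps\qquad\text{for all }t,t'.
\]
The space is \emph{$\eps$-geodesic} if any two points are joined by such a map.

Conditions of this kind are necessary for a bound on $\rho(X)$. Indeed, if $\rho(X)<\eps$, then replacing points of $T(X)$ by nearby points of $X$ shows that $X$ is $2\eps$-geodesic and $(k,\eps)$-hyperconvex for all $k$. Our main estimate is a converse.

\begin{theorem}\label{stable}
Let $X$ be an $(n,\delta)$-hyperbolic metric space, where $n\geq2$.
\begin{itemize}
\item[i)] If $n=2$ and $X$ is $\eps$-geodesic, then $\rho(X)\leq20\delta+6\eps$.
\item[ii)] If $n=3$ and $X$ is $(3,\eps)$-hyperconvex, then $\rho(X)\leq7\delta+12\eps$.
\item[iii)] If $X$ is $(4,\eps)$-hyperconvex, then $\rho(X)\leq2\delta+C_n\eps$, where $C_n$ depends only on $n$.
\end{itemize}
\end{theorem}

We do not claim that the constants are optimal. Let us first derive the two preceding theorems.

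\begin{proof}[Proof of Theorem~\ref{exact}]
A length space is $\eps$-geodesic for every $\eps>0$: parameterize a path of length at most $d(x,y)+\eps$ with constant speed on $[0,d(x,y)]$. Hence Theorem~\ref{stable}, with $\delta=0$, gives $\rho(X)=0$ in all three cases. Being complete and dense in $T(X)$, the space $X$ equals $T(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{span}]
Closed subspaces of $Z$ are complete. So, by Theorem~\ref{exact}, the nonempty subspaces with property $(P)$ are precisely the hyperconvex ones. The inclusion $X\subseteq Z$ extends to an isometric embedding of $T(X)$, whose image is a minimal hyperconvex subspace containing $X$. If $Y$ is any such minimal subspace, then the inclusion $X\subseteq Y$ extends to an isometric embedding $T(X)\rightarrow Y$, which is onto by minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Fix $f\in T(X)$ and put $R=\inf f$. Our task is to bound $R$. Fix also $\eta>0$, which will tend to zero at the end, and put
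\[
\theta=\delta+2(n+1)\eta .
\]
We begin with some notation and six lemmas. The lemmas are proved in the appendix.

\begin{definition}
\begin{itemize}
\item[i)] For $x,y\in X$, the Gromov product based at $f$ is
\[
(x|y)=\tfrac12\bigl(f(x)+f(y)-d(x,y)\bigr).
\]
\item[ii)] For $a\in X$ and $\sigma\geq0$, the set $S_\sigma(a)=\{z\in X:\ (a|z)\leq\sigma\}$ is the $\sigma$-sector opposite to $a$.
\item[iii)] For each $x\in X$ we choose, using \eqref{extremal}, a point $x'\in X$ with $(x|x')\leq\eta$.
\item[iv)] Let $\gamma:[0,L]\rightarrow X$ be an $\eps$-geodesic from $x$ to $y$ and let $s=f(x)-(x|y)$. We call $\gamma(s)$ the pivot of $\gamma$, and $\gamma([0,s])$ and $\gamma([s,L])$ its halves.
\end{itemize}
\end{definition}

Since $f$ satisfies \eqref{extremal} and is $1$-Lipschitz, we have
\begin{equation}\label{basic}
0\leq(x|y)\leq f(x),\qquad (x|x)\geq R,\qquad |(x|z)-(y|z)|\leq d(x,y).
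\end{equation}
In iv) we have $L-s=f(y)-(x|y)$. Thus $s\in[0,L]$, and reversing $\gamma$ does not change its pivot.

The word ``sector'' is borrowed from \cite{kil}. If $X\subseteq\R^2_\infty$, $f=d(p,\cdot)$, and $a$ is interior to one of the four sectors cut out by the diagonals through $p$, then $S_0(a)$ is the part of $X$ in the opposite sector.

Hyperbolicity enters only through the first lemma.

\begin{lemma}\label{pairs}
Let $(x_1,y_1),\dots,(x_{n+1},y_{n+1})$ be pairs of points of $X$, and suppose that
\[
\delta+2\sum_{i=1}^{n+1}(x_i|y_i)\leq\sigma<R .
\]
Then $x_i\in S_\sigma(x_j)\cup S_\sigma(y_j)$ for some $i<j$.
\end{lemma}

The next lemma follows by choosing a maximal family of pairs, a device used in a similar way by Descombes and Lang \cite[Proposition~4.2]{dl}.

\begin{lemma}\label{cover}
If $\theta<R$, then every nonempty $A\subseteq X$ contains points $x_1,\dots,x_n$, not necessarily distinct, such that $A\subseteq\bigcup_{i=1}^n\bigl(S_\theta(x_i)\cup S_\theta(x_i')\bigr)$.
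\end{lemma}

For the two lemmas on geodesics we write $M=R/2-\eps$. The second of them is the key to dimension two: it merges two sectors into one.

\begin{lemma}\label{halves}
If $z$ and $w$ lie in the same half of an $\eps$-geodesic, then $(z|w)\geq M$. In particular, the Gromov product of the pivot with either endpoint is at least $M$.
\end{lemma}

\begin{lemma}\label{merge}
Suppose that $n=2$ and $M>7\theta$, and put $\tau=10\theta+2\eps+\eta$. Let $m$ be the pivot of an $\eps$-geodesic from $x$ to $y$, where $(x|y)\leq\eta$. Then there is a point $u\in X$ with
\[
S_{3\theta}(x)\cup S_{3\theta}(m)\subseteq S_\tau(u).
\]
\end{lemma}

The last two lemmas hold in any metric space. The first says that if we can move towards any $k-1$ balls at once, then we can approach $2k-3$ balls at a lower speed. The second is an approximate form of the theorem of Miesch and Pav\'on, whose proof in \cite{mp} also uses short alternating steps.

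\begin{lemma}\label{descent}
Let $X$ be $(k,\eps)$-hyperconvex, where $k\geq3$, and put $N=2k-3$. Let $\bar B(y_i,r_i)$, $i=1,\dots,N$, be compatible balls. Suppose that $x\in X$, $E\geq2\ell\geq0$, and $d(x,y_i)\leq r_i+E$ for all $i$. Then there is a point $z\in X$ with
\[
d(x,z)\leq N(\ell+\eps)\quad\text{and}\quad d(z,y_i)\leq r_i+E-\ell+N\eps\quad\text{for all }i .
\]
\end{lemma}

\begin{lemma}\label{many}
There is a constant $C_n$, depending only on $n$, such that every $(4,\eps)$-hyperconvex space is $(2n,\eps_1)$-hyperconvex for all $\eps_1>C_n\eps$.
\end{lemma}

We treat the three parts of Theorem~\ref{stable} in turn.

\medskip\noindent
Two-Dimensional Case:

Put $\tau=10\theta+2\eps+\eta$ and suppose that $M>\tau$. We will cover $X$ by four sectors, merge these into two, and find a point outside both.

Take any $a\in X$. Let $b$ be the pivot of an $\eps$-geodesic $\gamma_1$ from $a$ to $a'$, and let $c$ be the pivot of an $\eps$-geodesic $\gamma_2$ from $b$ to $b'$. By Lemma~\ref{halves},
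\begin{equation}\label{far}
(b|a),\ (b|a'),\ (c|b),\ (c|b')\ \geq M>3\theta .
\end{equation}
Note also that $R\geq M$. Apply Lemma~\ref{pairs} with $\sigma=\theta$ to the pairs $(c,c')$, $(b,b')$, $(a,a')$, in this order. By \eqref{far}, the only possible conclusion is that $(c|e)\leq\theta$ for some $e\in\{a,a'\}$.

Now let $z\in X$ be arbitrary. Since $\delta+2(\eta+\theta+\eta)\leq3\theta$, Lemma~\ref{pairs} applies with $\sigma=3\theta$ to the pairs $(z,z')$, $(c,e)$, $(b,b')$. By \eqref{far}, $c\notin S_{3\theta}(b)\cup S_{3\theta}(b')$, so the conclusion concerns $z$. This proves that
\[
X=\bigl(S_{3\theta}(e)\cup S_{3\theta}(b)\bigr)\cup\bigl(S_{3\theta}(b')\cup S_{3\theta}(c)\bigr).
\]
Apply Lemma~\ref{merge} to $\gamma_1$, oriented to start at $e$, and to $\gamma_2$, oriented to start at $b'$. We obtain points $u,v\in X$ with
\[
X=S_\tau(u)\cup S_\tau(v).
\]
But $M>\tau$, so by Lemma~\ref{halves} the pivot of an $\eps$-geodesic from $u$ to $v$ lies in neither sector. This contradiction shows that $R/2-\eps\leq10\theta+2\eps+\eta$. Letting $\eta\rightarrow0$ gives $R\leq20\delta+6\eps$.

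\medskip\noindent
Three-Dimensional Case:

Here we work near an almost minimal point of $f$, where three sectors suffice instead of six. Put $\ell=3\eps+2\theta+\eta$ and suppose that $R>\theta+3(\ell+\eps)$. Choose $x\in X$ with $f(x)<R+\eta$, and let $A=\bar B(x,3(\ell+\eps))$. Any two points $z,w\in A$ satisfy
\[
(z|w)\geq R-3(\ell+\eps)>\theta .
\]
So in the covering of $A$ given by Lemma~\ref{cover}, the sectors $S_\theta(x_i)$ miss $A$. Writing $y_i=x_i'$, we get
\begin{equation}\label{three}
A\subseteq S_\theta(y_1)\cup S_\theta(y_2)\cup S_\theta(y_3).
\end{equation}
The balls $\bar B(y_i,f(y_i))$ are compatible, $d(x,y_i)\leq f(y_i)+f(x)$, and $f(x)\geq R>2\ell$. Lemma~\ref{descent}, with $k=N=3$ and $E=f(x)$, yields a point $z\in A$ such that
\[
d(z,y_i)\leq f(y_i)+f(x)-\ell+3\eps<f(y_i)+R-2\theta\qquad(i=1,2,3).
\]
As $f(z)\geq R$, it follows that $(z|y_i)>\theta$ for all $i$, contrary to \eqref{three}. Hence $R\leq\theta+3(\ell+\eps)=7\theta+12\eps+3\eta$, and in the limit $R\leq7\delta+12\eps$.

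\medskip\noindent
General Case:

Let $\eps_1>C_n\eps$, with $C_n$ as in Lemma~\ref{many}, and suppose that $R>2\theta+\eps_1$. By Lemma~\ref{cover}, $X$ is covered by $2n$ sectors $S_\theta(w_1),\dots,S_\theta(w_{2n})$. The balls $\bar B(w_i,f(w_i))$ are compatible, so Lemma~\ref{many} gives a point $z$ with $d(z,w_i)\leq f(w_i)+\eps_1$ for all $i$. Then $(z|w_i)\geq(R-\eps_1)/2>\theta$ for all $i$, which is impossible. Thus $R\leq2\theta+\eps_1$, and in the limit $R\leq2\delta+C_n\eps$.
\end{proof}

\section{Some Examples}

We illustrate the theorems in situations which Theorem~\ref{kk} does not reach. We use the fact that a product of two $\delta$-hyperbolic spaces, with the maximum metric, is $(2,\delta)$-hyperbolic \cite[Section~2]{jl}.

\begin{example}
Let $Z$ be the product of two complete $\R$-trees with the maximum metric. It is hyperconvex and $\dc Z\leq2$. So its closed, geodesically convex subspaces are hyperconvex, and the minimal ones containing $X$ are copies of $T(X)$. Such a space $Z$ need not be locally compact, and then it embeds isometrically in no $\R^m_\infty$.
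\end{example}

\begin{example}
The counterexample of \cite{kil} in $\R^3_\infty$ uses the points $A=(1,1,1)$, $B=(1,-2,-2)$ and $C=(-1,0,1)$. Their set of medians is $\bar B(A,1)\cap\bar B(B,2)\cap\bar B(C,1)$, which consists of the origin $O$ alone. A set with property $(P)$ containing $A,B,C$ therefore contains $O$ and geodesics from $O$ to $A$, $B$ and $C$. The union of three such geodesics is a tripod, and it has property $(P)$. These tripods are thus the minimal sets of Theorem~\ref{span}.
\end{example}

\begin{example}
Let $X$ be any geodesically convex subspace of a product of two $\delta$-hyperbolic spaces with the maximum metric, for instance of two hyperbolic planes. Then $\rho(X)\leq20\delta$, although $X$ need not be Gromov hyperbolic.
\end{example}

\begin{example}
The vertex set of a connected graph is $1$-geodesic: along a shortest path $v_0,\dots,v_L$ put $\gamma(t)=v_{\lfloor t\rfloor}$. If the vertex set is $(2,\delta)$-hyperbolic, it is therefore within Hausdorff distance $20\delta+6$ of its tight span. In particular, a finitely generated group with a $(2,\delta)$-hyperbolic word metric acts properly and coboundedly by isometries on a hyperconvex space, namely its tight span.
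\end{example}

\begin{remark}
J{\o}rgensen and Lang proved that a coarsely injective space is $(n,\delta)$-hyperbolic for some $\delta$ if and only if its asymptotic rank is at most $n$ \cite[Theorem~1.4]{jl}. Together with Theorem~\ref{stable}, this shows that a geodesic space is $(2,\delta)$-hyperbolic for some $\delta$ if and only if it is coarsely injective and has asymptotic rank at most two.
\end{remark}

\section{What about Fewer Balls?}

The dimension bounds two and three cannot be raised. More is true: the corresponding statements fail inside every hyperconvex space of larger dimension.

\begin{theorem}\label{converse}
Let $Z$ be hyperconvex and let $k\in\{2,3\}$. The following are equivalent:
\begin{itemize}
\item[i)] $\dc Z\leq k$.
\item[ii)] For every nonempty $X\subseteq Z$, each subspace of $Z$ which is minimal among the closed $k$-hyperconvex subspaces containing $X$ is isometric to $T(X)$.
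\item[iii)] Every closed $k$-hyperconvex subspace of $Z$ is hyperconvex.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{exact} shows that i) implies iii), and the proof of Theorem~\ref{span} shows that iii) implies ii). To get iii) from ii), take the subspace itself as $X$.

For the remaining implication we use the familiar hyperplanes $H_k=\{x\in\R^{k+1}_\infty:\ \sum x_i=0\}$ (compare \cite{kil,lan,mp}). Let $p_j\in H_k$ have $j$-th coordinate $-k$ and all other coordinates $1$. These $k+1$ points are at mutual distance $k+1$. A common point of the balls $\bar B(p_j,(k+1)/2)$ has all coordinates at most $(1-k)/2<0$, so it is not in $H_k$. Hence no subspace of $H_k$ containing all the $p_j$ is hyperconvex.

Let $K_2\subseteq H_2$ be the solid triangle with vertices $p_1,p_2,p_3$. It is convex, hence $2$-hyperconvex. The linear map
\[
(x,y,z)\mapsto(x+y+z,\ x-y-z,\ -x+y-z,\ -x-y+z)
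\]
is an isometry from $\R^3$ with the $l_1$ metric onto $H_3$. Let $K_3$ be the image of $[-1,1]^3$. It contains $p_1,\dots,p_4$, and it is $3$-hyperconvex because the cube is convex and contains the coordinatewise median of any three of its points. Thus $K_k\subseteq\R^{k+1}_\infty$ is compact and $k$-hyperconvex, but not hyperconvex.

If $\dc Z>k$, then for some finite $F\subseteq Z$ the complex $T(F)$ has a cell of dimension at least $k+1$. This cell contains an isometric copy of a small cube of $\R^{k+1}_\infty$, hence a rescaled copy of $K_k$. Since $T(F)$ embeds isometrically in $Z$, statement iii) fails.
\end{proof}

By rescaling, $\rho(H_2)=\rho(H_3)=\infty$. So the values of $n$ in parts i) and ii) of Theorem~\ref{stable} cannot be raised either. Finite dimension is needed in Theorem~\ref{exact}~iii), since the Banach space $c_0$ is $k$-hyperconvex for every $k$ without being hyperconvex (see \cite{lin,mp}). Finally, the constant $C_n$ has to grow with $n$.

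\begin{example}
Let $X_n=\{x\in\R^n_\infty:\ \sum_i2^{x_i}\leq1\}$. Given four compatible balls $\bar B(x^j,r_j)$ with centers in $X_n$, the point $w\in\R^n_\infty$ with $w_i=\max_j(x^j_i-r_j)$ is within distance $r_j$ of each $x^j$, and $\sum_i2^{w_i}\leq4$. Hence $w-(2,\dots,2)\in X_n$, so $X_n$ is $(4,2)$-hyperconvex.

Put $\lambda=\log_2n$, and let $q^j\in X_n$ have $j$-th coordinate $-1$ and all other coordinates $-1-\lambda$. The $n$ balls $\bar B(q^j,\lambda/2)$ are compatible. Every $z\in X_n$ has a coordinate $z_j\leq-\lambda$, and then $d(z,q^j)\geq\lambda-1$. Therefore $\rho(X_n)\geq\lambda/2-1$, and any constant valid in Theorem~\ref{stable}~iii) satisfies $C_n\geq\frac14\log_2n-\frac12$.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{pairs}]
Write $x_{-i}=y_i$ and choose $\alpha\neq-\mathrm{id}$ as in \eqref{dress}. Since $\alpha$ and $-\mathrm{id}$ are both permutations of $I$, that inequality can be rewritten as
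\[
\sum_{i\in I}(x_i|x_{\alpha(i)})\leq\sum_{i\in I}(x_i|x_{-i})+\delta .
\]
The right side is at most $\sigma$ and all terms are nonnegative. So $(x_i|x_{\alpha(i)})\leq\sigma$ for each $i\in I$. As $(x_i|x_i)\geq R>\sigma$, the permutation $\alpha$ has no fixed point.

Suppose that the conclusion is false, that is, $(x_i|x_j)>\sigma$ whenever $1\leq i<|j|$. Then neither $\alpha(1)$ nor $\alpha^{-1}(1)$ has absolute value greater than $1$, so both equal $-1$. Thus $\alpha$ interchanges $1$ and $-1$ and permutes the remaining indices. The same reasoning applies successively to $2,\dots,n+1$ and gives $\alpha=-\mathrm{id}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cover}]
Start with any $x_1\in A$ and, as long as possible, choose $x_{j+1}\in A$ outside $\bigcup_{i\leq j}(S_\theta(x_i)\cup S_\theta(x_i'))$. If $x_{n+1}$ could be chosen, the pairs $(x_{n+1},x_{n+1}'),\dots,(x_1,x_1')$, in this order, would contradict Lemma~\ref{pairs} with $\sigma=\theta$. So the process stops after at most $n$ points.
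\end{proof}

\begin{proof}[Proof of Lemma~\ref{halves}]
Let $\gamma$ run from $x$ to $y$ and have pivot $\gamma(s)$. After reversing $\gamma$ and interchanging $z$ and $w$ if necessary, we have $z=\gamma(t)$ and $w=\gamma(t')$ with $0\leq t\leq t'\leq s$. Since $f$ is $1$-Lipschitz and $f(x)\geq s$,
\[
f(z)\geq s-t-\eps,\qquad f(w)\geq R,\qquad d(z,w)\leq s-t+\eps .
\]
Hence $2(z|w)\geq R-2\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{merge}]
Let $\gamma$ be the given $\eps$-geodesic, with $m=\gamma(s)$. We have $(\gamma(0)|y)\leq\eta<7\theta$, whereas $(\gamma(s)|y)\geq M>7\theta$ by Lemma~\ref{halves}. Divide $[0,s]$ into intervals of length at most $\eta$, let $t$ be the first division point with $(\gamma(t)|y)>7\theta$, and put $u=\gamma(t)$. By \eqref{basic},
\begin{equation}\label{choice}
7\theta<(u|y)\leq7\theta+\eps+\eta .
\end{equation}
The upper bound will take care of $S_{3\theta}(x)$ and the lower bound of $S_{3\theta}(m)$.

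Since $u$ lies on $\gamma$, we have $d(x,u)+d(u,y)\leq d(x,y)+2\eps\leq f(x)+f(y)+2\eps$. Therefore every $z\in X$ satisfies
\begin{align*}
(u|z)-(x|z)&=\tfrac12\bigl(f(u)-f(x)+d(x,z)-d(u,z)\bigr)\\
&\leq\tfrac12\bigl(f(u)-f(x)+d(x,u)\bigr)\ \leq\ (u|y)+\eps .
\end{align*}
For $z\in S_{3\theta}(x)$, this and \eqref{choice} give $(u|z)\leq10\theta+2\eps+\eta=\tau$.

Now let $z\in S_{3\theta}(m)$. Since $\delta+2(\eta+3\theta+\eta)\leq7\theta<R$, we may apply Lemma~\ref{pairs} with $\sigma=7\theta$ to the pairs $(u,u')$, $(m,z)$, $(x,y)$. It says that one of the six numbers
\[
(u|z),\quad(u|y),\quad(u|m),\quad(u|x),\quad(m|x),\quad(m|y)
\]
is at most $7\theta$. The second exceeds $7\theta$ by \eqref{choice}, and the last four are at least $M>7\theta$ by Lemma~\ref{halves}. So $(u|z)\leq7\theta\leq\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{descent}]
Write the sequence $1,\dots,N$ down $k-1$ times in a row, and cut the result into $N$ consecutive blocks $J_1,\dots,J_N$ of length $k-1$. No block repeats an index, since $k-1\leq N$. For $0\leq s\leq N$, let $c_i(s)$ be the number of blocks among $J_1,\dots,J_s$ which contain $i$, and put
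\[
E_i(s)=E+\bigl(s-2c_i(s)\bigr)\ell+s\eps .
\]
We claim that $E_i(s)\geq\ell$ whenever $s<N$ and $i\in J_{s+1}$. The occurrence of $i$ in $J_{s+1}$ has position $i+c_i(s)N$ in the long sequence, and this position is at most $(s+1)(k-1)=(s+1)(N+1)/2$. Hence
\[
2c_i(s)N<(s+1)(N+1)\leq(s+2)N .
\]
So $2c_i(s)\leq s+1$, and $E_i(s)\geq E-\ell\geq\ell$ as claimed.

We now construct points $x_0=x,x_1,\dots,x_N$ with
\[
d(x_s,y_i)\leq r_i+E_i(s)\quad\text{for all }i,\qquad d(x_s,x_{s+1})\leq\ell+\eps .
\]
Suppose that $x_s$ has been found and $s<N$. Consider the ball $\bar B(x_s,\ell)$ and the $k-1$ balls $\bar B(y_i,r_i+E_i(s)-\ell)$ with $i\in J_{s+1}$. By the claim the latter have radii at least $r_i$, so these $k$ balls are compatible. Let $x_{s+1}$ be a common point of their enlargements by $\eps$. For $i\in J_{s+1}$ we get
\[
d(x_{s+1},y_i)\leq r_i+E_i(s)-\ell+\eps=r_i+E_i(s+1).
\]
For $i\notin J_{s+1}$ the triangle inequality gives
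\[
d(x_{s+1},y_i)\leq r_i+E_i(s)+\ell+\eps=r_i+E_i(s+1).
\]
Finally $c_i(N)=k-1$, so $E_i(N)=E-\ell+N\eps$ for every $i$, and $z=x_N$ is the required point.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{many}]
Let $X$ be $(k,\eps_0)$-hyperconvex with $k\geq4$, and let $N=2k-3$. We show that $X$ is $(N,2\ell)$-hyperconvex for every $\ell>N\eps_0$. Given $N$ compatible balls $\bar B(y_i,r_i)$, take any $x\in X$ and any $E$ with $d(x,y_i)\leq r_i+E$ for all $i$. As long as $E\geq2\ell$, Lemma~\ref{descent} lets us move $x$ and lower $E$ by the fixed positive amount $\ell-N\eps_0$. After finitely many steps $E<2\ell$, as required.

Put $k_j=2^j+3$, so that $k_0=4$ and $k_{j+1}=2k_j-3$. By induction, a $(4,\eps)$-hyperconvex space is $(k_j,\eps_1)$-hyperconvex for all $\eps_1>\eps\prod_{i=1}^j(2k_i)$. We may therefore take $C_n=\prod_{i=1}^j(2k_i)$, where $j$ is the least index with $k_j\geq2n$.
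\end{proof}

\begin{thebibliography}{99}

\bibitem{aro} N. Aronszajn, P. Panitchpakdi, Extension of uniformly continuous transformations and hyperconvex metric spaces, Pacific J. Math. 6 (1956), 405--439.

\bibitem{des} D. Descombes, A characterization of injective subsets in $\ell_\infty^n$, arXiv:1510.04181 (2015).

\bibitem{dl} D. Descombes, U. Lang, Convex geodesic bicombings and hyperbolicity, Geom. Dedicata 177 (2015), 367--384.

\bibitem{dp} D. Descombes, M. Pav\'on, Injective subsets of $l_\infty(I)$, Adv. Math. 317 (2017), 91--107.

\bibitem{dre} A. Dress, Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups: a note on combinatorial properties of metric spaces, Adv. Math. 53 (1984), 321--402.

\bibitem{epp} D. Eppstein, Optimally fast incremental Manhattan plane embedding and planar tight span construction, J. Comput. Geom. 2 (2011), 144--182.

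\bibitem{isb} J. R. Isbell, Six theorems about injective metric spaces, Comment. Math. Helv. 39 (1964), 65--76.

\bibitem{jl} M. J{\o}rgensen, U. Lang, A combinatorial higher-rank hyperbolicity condition, Comment. Math. Helv. 99 (2024), 613--639.

\bibitem{kil} M. K{\i}l{\i}\c{c}, \c{S}. Ko\c{c}ak, Tight span of subsets of the plane with the maximum metric, Adv. Math. 301 (2016), 693--710; arXiv:1506.05982.

\bibitem{kil2} M. K{\i}l{\i}\c{c}, \c{S}. Ko\c{c}ak, Tight span of path connected subsets of the Manhattan plane, arXiv:1507.05041 (2015).

\bibitem{lan99} U. Lang, Extendability of large-scale Lipschitz maps, Trans. Amer. Math. Soc. 351 (1999), 3975--3988.

\bibitem{lan} U. Lang, Injective hulls of certain discrete metric spaces and groups, J. Topol. Anal. 5 (2013), 297--331.

\bibitem{lin} J. Lindenstrauss, Extension of compact operators, Mem. Amer. Math. Soc. 48 (1964).

\bibitem{mp} B. Miesch, M. Pav\'on, Ball intersection properties in metric spaces, arXiv:1610.03307 (2016).

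\end{thebibliography}

\end{document}
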